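# FANO MANIFOLDS OF LARGE INDEX AND COMPLETE INTERSECTIONS OF QUADRICS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Fano manifold of dimension $n$ has index at most $n+1$. Kobayashi and Ochiai [11] showed that index $n+1$ characterizes projective space and index $n$ the quadric. Fujita [5] classified the manifolds of index $n-1$, and Mukai [15] and Mella [14] those of index $n-2$. Beyond this range, one expects that a manifold of large index is usually a complete intersection. This expectation is close to Hartshorne's conjecture [9] on subvarieties of small codimension. For manifolds of codimension $c$ which are cut out by quadrics as schemes, Ionescu and Russo [10] proved that conjecture, which concerns $n>2c$, and classified the exceptions with $n=2c$.

A related problem is to find the Fano manifolds with the Betti numbers of $\mathbb{P}^n$ (see [4,6,18]). Besides projective spaces and quadrics of odd dimension, the known examples have dimension three or five and index at most $(n+1)/2$. The classifications above settle the problem when the index is at least $n-2$. In this paper we treat both questions for manifolds defined by quadrics, whenever the index exceeds $(n+1)/2$. The dimension and the codimension are arbitrary.

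The proof rests on two facts about quantum cohomology. One goes back to Beauville [1]: in this range of indices, only lines contribute to quantum multiplication by the hyperplane class. Under a mild cohomological condition, it follows that the point descendant invariants form a hypergeometric sequence. The other is that these invariants are positive integers divided by explicit factorials. The two facts are compatible at every prime only if many lines pass through a general point. When the equations are quadrics, Bézout's theorem allows so many lines only on a complete intersection.

We work over $\mathbb{C}$. Let $X$ be a Fano manifold of dimension $n$, and let $H$ be an ample divisor with class $h$. We assume that

$$-K_X\sim rH\qquad\text{and}\qquad 2r\ge n+2. \tag{1.1}$$

Put $e=n+1-r$, so that $2e\le n$ and $e\le r-1$. The cohomological condition is

$$\text{every algebraic class in } H^{2e}(X;\mathbb{Q}) \text{ is a multiple of } h^e. \tag{1.2}$$

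It holds if $b_{2e}(X)=1$. In particular, by the Lefschetz theorem, it holds for every complete intersection with $2e<n$. Our main result is a converse.

**Theorem A.** *Let $X\subset\mathbb{P}^M$ be a Fano manifold whose hyperplane class satisfies* (1.1) *and* (1.2). *Assume that $X$ is an irreducible component of the common zero set of some quadrics. Then $X$ is a complete intersection of $e$ quadrics in its linear span.*

Thus a manifold of large index defined by quadrics is either a complete intersection, or contains a subvariety of codimension $e$ which is not homologous to a multiple of a linear section. We shall see that the bound in (1.1) and the degree $2e$ in (1.2) are both optimal.

We have not been able to prove the analogous statement for equations of higher degree. The part of the argument which concerns quantum cohomology does not use the equations, however. Let $*$ be the small quantum product, with parameter $q$ recording the $H$-degree. Put $p_0=1$ and

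$$p_d=\langle\tau_{rd-2}(\mathrm{pt})\rangle_d\qquad(d\ge1). \tag{1.3}$$

When $H$ is very ample, $p_1$ is the degree of the variety of lines through a general point.

**Theorem B.** *Assume* (1.1) *and* (1.2) *with $e\ge1$, and that $|-K_X|$ has a smooth member.*

(i) *There is a polynomial $P(t)=m\prod_{i=1}^e(b_it-c_i)$, where $m$ is a positive integer and $b_i,c_i$ are coprime integers with $b_i\ge2$, such that*

$$p_d=\frac{P(1)P(2)\cdots P(d)}{(d!)^{n+1}}.$$

(ii) *We have $h^{*(n+1)}=\mu\, q\, h^{*e}$, where $\mu=m\,b_1\cdots b_e\ge4^e$.*

(iii) *Either $P(t)=2^e(2t-1)^e$ and $p_1=2^e$, or $p_1\ge3\cdot2^{e-1}$.*

For manifolds with minimal cohomology, Theorem A gives the following classification.

**Proposition C.** *Let $X\subset\mathbb{P}^M$ be a Fano manifold with the Betti numbers of $\mathbb{P}^n$ whose hyperplane class satisfies* (1.1). *If $X$ is an irreducible component of the common zero set of some quadrics, then $X$ is a linear space or a quadric of odd dimension.*

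Several of our tools come from earlier work. The form of the relation in Theorem B (ii) is due to Beauville [1]. The positivity of point descendants, and the boundary estimate behind it, are in [16] and [19]. Interpretations of $(rd)!\,p_d$ as a number of curves appear in work of Tonkonog [17] and Mandel [13]. We prove the versions that we need. Golyshev [7] used arithmetic properties of quantum differential equations to recover the classification of Fano threefolds of Picard number one, and the denominators of hypergeometric sequences were studied by Christol [2]. The passage from the lines through a point to the equations of $X$ follows the strategy of [10].

Section 2 studies rational curves through a general point and their intersections with an anticanonical divisor. Section 3 proves the integrality of the invariants (1.3) and a recursion for them. Theorem B is proved in section 4 and Theorem A in section 5. Section 6 contains Proposition C and the examples which show that our bounds are sharp.

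## 2. Rational curves through a general point

In this section and the next, we assume (1.1), that $n\ge2$, and that $\Sigma\in|-K_X|$ is smooth. Then $r\ge2$. The degree of a curve means its $H$-degree. For $x\in X$ and $d\ge1$, let

$$F_d=\mathrm{ev}^{-1}(x)\subset\overline{M}_{0,1}(X,d), \tag{2.1}$$

and let $F_d^\circ$ be the open substack of maps with smooth domain.

**Lemma 2.2.** *Let $x\in X\setminus\Sigma$ be very general. Then:*

(i) *every nonconstant $f:\mathbb{P}^1\to X$ through $x$ is free, and $F_d^\circ$ is nonempty and smooth of pure dimension $rd-2$;*

(ii) *for every such $f$, the set $f^{-1}(\Sigma)$ has at least two points;*

(iii) *the divisor $f^*\Sigma$ is reduced for all $f$ in a dense open substack of $F_d^\circ$.*

*Proof.* (i) Freeness is II.3.11 in [12]. It gives $H^1(f^*T_X(-1))=0$, and hence smoothness and the dimension. By Mori's theorem (V.1.6 in [12]), $x$ lies on a rational curve of anticanonical degree at most $n+1$. Since $n+1<2r$, this curve has degree one. Its $d$-fold covers give points of $F_d^\circ$.

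(ii) The set $f^{-1}(\Sigma)$ is finite and nonempty. The maps with $f^{-1}(\Sigma)=\{\infty\}$ form countably many families, so it suffices to show that none of these dominates $X$. Otherwise, after cutting down the parameter space, we obtain a smooth variety $B$ of dimension $n-1$ and a dominant morphism $\Psi:\mathbb{P}^1\times B\to X$ with $\Psi^{-1}(\Sigma)=\{\infty\}\times B$. A generator of $H^0(K_X+\Sigma)$ pulls back to a nonzero $n$-form with at most a logarithmic pole along $\{\infty\}\times B$. The bundle of such forms has degree $-1$ on each $\mathbb{P}^1\times\{b\}$, which is a contradiction.

(iii) On the universal curve over the space of free maps, evaluation is a smooth morphism. So the preimage of $\Sigma$ is smooth. By generic smoothness, $f^*\Sigma$ is reduced outside a nowhere dense closed substack of the space of one-pointed free maps. This substack meets the fiber over a general $x$ in dimension less than $rd-2$. $\square$

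Fix such a point $x$ and put $k=rd$. Let $G^\circ$ be the space of stable maps $(f;z_0,z_1,\ldots,z_k)$ of degree $d$ with smooth domain such that

$$f(z_0)=x\qquad\text{and}\qquad f^*\Sigma=z_1+\cdots+z_k.$$

These maps have no automorphisms. By Lemma 2.2 (iii), $G^\circ$ is an étale cover of degree $k!$ of a dense open substack of $F_d^\circ$. Let $G$ be the closure of $G^\circ$ in $\overline{M}_{0,k+1}(X,d)$. Forgetting $z_1,\ldots,z_k$, or forgetting the map, gives morphisms

$$\rho:G\to F_d\qquad\text{and}\qquad\sigma:G\to\overline{M}_{0,k+1}. \tag{2.3}$$

For a stable map with domain $C$, let $C_0$ be the component containing $z_0$. A *branch* is a connected component of the closure of $C\setminus C_0$.

**Lemma 2.4.** *At every point of $G$, neither of the two stabilizations in* (2.3) *contracts $C_0$. Consequently the cotangent classes at $z_0$ satisfy $\rho^*\psi=\sigma^*\psi$.*

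*Proof.* Write the given map as the special fiber of a family $f:\mathcal{C}\to X$ over a smooth curve germ, with general member in $G^\circ$. The surface $\mathcal{C}$ is normal, and

$$V=f^*\Sigma-(z_1+\cdots+z_k)$$

is an effective Cartier divisor supported on the special fiber $C$. It does not contain $C_0$, because $x\notin\Sigma$. Hence every point of $C_0\cap f^{-1}(\Sigma)$ is a node or one of $z_1,\ldots,z_k$.

We claim that every branch $B$ contains some $z_i$. Suppose not. Then $f|_B$ is nonconstant by stability. The part $V_B$ of $V$ supported on $B$ is a Cartier divisor disjoint from the other branches. It has degree zero on $C$, since it is trivial on the general fiber. Therefore

$$f^*\Sigma\cdot B=V_B\cdot B=-V_B\cdot C_0\le0.$$

This contradicts the ampleness of $\Sigma$ and proves the claim.

Now $C_0$ has at least two special points besides $z_0$. This follows from stability if $f|_{C_0}$ is constant, and from Lemma 2.2 (ii) otherwise. Each of these points is a marked point or leads to a branch containing one. Thus $\sigma$ does not contract $C_0$.

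For $\rho$, we need only consider the case where $f|_{C_0}$ is constant. No $z_i$ with $i\ge1$ maps to $x$. So $C_0$ carries at least two branches, and by the claim all of them are nonconstant. Hence $C_0$ is not contracted. $\square$

**Lemma 2.5.** *The restriction of $\sigma$ to $G^\circ$ has finite fibers.*

*Proof.* Otherwise there is a nonconstant morphism from a smooth complete curve $T$ to $G$ which meets $G^\circ$ and is contracted by $\sigma$. The corresponding family of curves stabilizes to $\mathbb{P}^1\times T$ with constant marked points. By Lemma 2.4, the induced rational map $\mathbb{P}^1\times T\dashrightarrow X$ is regular along $\{z_0\}\times T$. It has finitely many points of indeterminacy, so it is regular on $U\times T$ for a neighborhood $U$ of $z_0$. It contracts $\{z_0\}\times T$ to $x$. By the rigidity lemma it is independent of the point of $T$, a contradiction. $\square$

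## 3. Calculation of the point descendants

We write $\langle\tau_a(\gamma_1),\gamma_2,\ldots\rangle_d$ for the genus zero Gromov-Witten invariants, summed over the curve classes of degree $d$. Here $\tau_a$ inserts $\psi^a$ at the first marked point. By definition,

$$p_d=\int_{[F_d]^{\mathrm{vir}}}\psi^{rd-2}. \tag{3.1}$$

The first step in the next proof is the boundary estimate of [16] and of Lemma 2.4 in [19].

**Proposition 3.2.** *For every $d\ge1$, the number $(rd)!\,p_d$ is a positive integer.*

*Proof.* By Lemma 2.2 (i), the virtual class restricts to the fundamental class on $F_d^\circ$. So it differs from the class of the closure $\overline{F_d^\circ}$ by a cycle supported on $F_d\setminus F_d^\circ$. We show that $\int_Z\psi^{rd-2}=0$ for every integral closed substack $Z\subset F_d\setminus F_d^\circ$ of dimension $rd-2$.

For the general member of $Z$, let $d_0$ be the degree of $C_0$ and let $l\ge1$ be the number of branches. Each branch is nonconstant, so $l\le d-d_0$. Since gluing morphisms are finite, there is an integral $Z'$, finite and surjective over $Z$, on which cutting off the branches defines a morphism

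$$Z'\to\overline{M}_{0,l+1}(X,d_0).$$

The class $\psi$ is pulled back under this morphism. The general point of the image has smooth domain and sends $z_0$ to $x$. Hence the image has dimension at most $rd_0+l-2$, by Lemma 2.2 (i) if $d_0>0$ and directly if $d_0=0$. As $r\ge2$, this is less than $rd-2$. So the integral over $Z$ vanishes.

Put $k=rd$. Since $\int_{\overline{M}_{0,k+1}}\psi^{k-2}=1$, Lemma 2.4 gives

$$k!\,p_d=k!\int_{\overline{F_d^\circ}}\psi^{k-2}=\int_G\rho^*\psi^{k-2}=\int_G\sigma^*\psi^{k-2}=\deg\sigma.$$

This degree is an integer because the points of $G^\circ$ have no automorphisms. It is positive by Lemma 2.2 (i) and Lemma 2.5. $\square$

For the rest of the section, assume also (1.2) and $e\ge1$. Ordinary powers of $h$ are written $h^j$.

**Lemma 3.3.** *There are rational numbers $a_0,\ldots,a_e$ with $a_j=a_{e-j}$ such that*

$$h*h^k=h^{k+1}+a_{k+1-r}\,q\,h^{k+1-r}\qquad(0\le k\le n), \tag{3.4}$$

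*where the last term is omitted if $k<r-1$. Moreover,*

$$h^{*(n+1)}=(a_0+\cdots+a_e)\,q\,h^{*e}. \tag{3.5}$$

*Proof.* The coefficient of $q^d$ in $h*h^k$ is an algebraic class of codimension $k+1-rd$. For $d\ge2$ this codimension is negative, by (1.1). For $d=1$ it equals $j=k+1-r\le e$.

Since $2e\le n$, multiplication by $h^{e-j}$ is injective on $H^{2j}(X;\mathbb{Q})$, by the hard Lefschetz theorem. So (1.2) implies that every algebraic class of codimension $j$ is a multiple of $h^j$. This proves (3.4).

Pairing (3.4) with $h^{n-j}$ and using the divisor equation, we get

$$a_j\int_Xh^n=\langle h^{r-1+j},h^{r-1+e-j}\rangle_1.$$

Thus $a_j=a_{e-j}$. Finally, (3.4) gives $h^{*j}=h^j$ for $j\le r-1$, and then inductively

$$h^{*(r+j)}=h^{r+j}+(a_0+\cdots+a_j)\,q\,h^j\qquad(0\le j\le e).$$

Here we use $e\le r-1$. The case $j=e$ is (3.5). $\square$

Define

$$P(t)=\sum_{j=0}^ea_j\,t^{e-j}(t-1)^j. \tag{3.6}$$

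The symmetry of the $a_j$ says that $P(1-t)=(-1)^eP(t)$.

**Lemma 3.7.** *For every $d\ge1$, we have $d^{n+1}p_d=P(d)\,p_{d-1}$.*

*Proof.* For $d\ge1$ and $k\ge0$, put

$$u_d(k)=\langle\tau_{rd-1-k}(\mathrm{pt}),h^k\rangle_d$$

if $k\le rd-1$, and $u_d(k)=0$ otherwise. Put $u_0(0)=1$, and $u_0(k)=0$ for $k>0$. The string equation gives $u_d(0)=p_d$. We claim that for $d\ge1$ and $0\le k\le n$,

$$d\,u_d(k)=u_d(k+1)+a_{k+1-r}\,u_{d-1}(k+1-r), \tag{3.8}$$

where the last term is omitted if $k<r-1$.

Let $a=rd-1-k$, and suppose first that $a\ge1$. Since $h\cdot\mathrm{pt}=0$, the divisor equation identifies the left side of (3.8) with $\langle\tau_a(\mathrm{pt}),h,h^k\rangle_d$. By the topological recursion relation (see Chapter 10 of [3]), this equals

$$\sum_{d'=1}^{d}\langle\tau_{a-1}(\mathrm{pt}),(h*h^k)_{d-d'}\rangle_{d'},$$

where the inner subscript denotes the coefficient of $q^{d-d'}$. Now (3.8) follows from (3.4). Note that if $d=1$, then $k\le r-2$ and the last term of (3.8) is absent.

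If $a\le0$, then $rd\le n+1$, so $d=1$ and $k\ge r-1$. For $k=r-1$, both sides of (3.8) equal $\langle\mathrm{pt},h^{r-1}\rangle_1=a_0$. For $k\ge r$, both sides vanish. This proves the claim.

From (3.8) we get $u_d(j)=d^jp_d$ for $0\le j\le r-1$. With the convention $0^0=1$, this also holds for $d=0$. Multiply (3.8) by $d^{n-k}$ and sum over $0\le k\le n$. Since $u_d(n+1)=0$ and $e\le r-1$, we obtain

$$d^{n+1}p_d=\sum_{j=0}^ea_j\,d^{e-j}\,u_{d-1}(j)=\sum_{j=0}^ea_j\,d^{e-j}(d-1)^j\,p_{d-1}.\qquad\square$$

## 4. Proof of Theorem B

We now compare Proposition 3.2 with Lemma 3.7 at each prime. Let $v_\ell$ be the valuation at a prime $\ell$. The following statement is Theorem B with an additional bound on $m$.

**Theorem 4.1.** *Assume* (1.1) *and* (1.2) *with $e\ge1$, and that $|-K_X|$ has a smooth member. Let $P$ be the polynomial* (3.6).

(i) *We have $p_d=P(1)\cdots P(d)/(d!)^{n+1}$ and $P(t)=m\prod_{i=1}^e(b_it-c_i)$, where $b_i,c_i$ are coprime integers with $b_i\ge2$. The number $m$ is a positive integer, and for every prime $\ell$,*

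$$v_\ell(m)\ge\frac{\#\{i:\ \ell\mid b_i\}}{\ell-1}. \tag{4.2}$$

(ii) *We have $h^{*(n+1)}=\mu\,q\,h^{*e}$, where $\mu=m\,b_1\cdots b_e\ge4^e$.*

(iii) *Either $P(t)=2^e(2t-1)^e$ and $p_1=2^e$, or $p_1\ge3\cdot2^{e-1}$.*

*Proof.* (i) The formula for $p_d$ follows from Lemma 3.7. By Proposition 3.2, $P(j)>0$ for every integer $j\ge1$. Since $P(1-t)=\pm P(t)$, the polynomial $P$ has no integer root.

Fix a prime $\ell$. Legendre's formula gives $v_\ell(d!)=d/(\ell-1)+O(\log d)$. Since $n+1=r+e$, the integrality of $(rd)!\,p_d$ implies

$$\sum_{j=1}^dv_\ell(P(j))\ge\frac{ed}{\ell-1}-O(\log d). \tag{4.3}$$

On the other hand, let $g\in\mathbb{Z}[t]$ have no integer root, and suppose that it has exactly $\nu$ roots in $\mathbb{F}_\ell$, all simple. By Hensel's lemma, it has exactly $\nu$ roots modulo each $\ell^s$. For $1\le j\le d$, the value $g(j)$ is a nonzero integer bounded by a polynomial in $d$, so its valuation is $O(\log d)$. Hence

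$$\sum_{j=1}^dv_\ell(g(j))\le\sum_{1\le s\le O(\log d)}\nu\left(\frac d{\ell^s}+1\right)\le\frac{\nu d}{\ell-1}+O(\log d). \tag{4.4}$$

Write $P=m\prod g_i$, where $m\in\mathbb{Q}_{>0}$ and the $g_i\in\mathbb{Z}[t]$ are primitive and irreducible with positive leading coefficients. Repeated factors are allowed. For all but finitely many $\ell$, we have $v_\ell(m)=0$, and (4.4) applies to each $g_i$. For these primes, (4.3) shows that the numbers of roots of the $g_i$ in $\mathbb{F}_\ell$ add up to at least $e$.

As $\deg P\le e$, we conclude that $\deg P=e$ and that each $g_i$ splits completely modulo almost all primes. By the Chebotarev density theorem, each $g_i$ is linear, say $g_i=b_it-c_i$. Since $P$ has no integer root, $b_i\ge2$.

Now let $\ell$ be any prime. Then (4.4) applies to $g_i$, with $\nu=0$ if $\ell\mid b_i$ and $\nu=1$ otherwise. Dividing (4.3) by $d$ and letting $d\to\infty$ gives (4.2). In particular $m$ is an integer.

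(ii) The leading coefficient of (3.6) is $a_0+\cdots+a_e$, so the relation is (3.5). Put

$$\kappa(b)=\prod_{\ell\mid b}\ell^{1/(\ell-1)}.$$

By (4.2), $m\ge\prod\kappa(b_i)$. We have $2\kappa(2)=4$ and $3\kappa(3)=3\sqrt3>4$, so $b\,\kappa(b)\ge4$ for every $b\ge2$. Thus $\mu\ge4^e$.

(iii) Since $p_1=P(1)=|P(0)|$, we have

$$p_1^2=m^2\prod_{i=1}^e|c_i(b_i-c_i)|\ \ge\ \prod_{i=1}^ew_i,\qquad w_i=\kappa(b_i)^2\,|c_i(b_i-c_i)|. \tag{4.5}$$

If $c_i/b_i=1/2$, then $w_i=4$. We check that $w_i\ge6$ in every other case. If $b_i=2$ and $c_i\ne1$, then $w_i\ge12$. If $b_i\ge3$, we use $|c_i(b_i-c_i)|\ge b_i-1$. The numbers $\kappa(b)^2(b-1)$ for $b=3,4,5,6$ are

$$6,\qquad12,\qquad4\sqrt5,\qquad60,$$

and for $b\ge7$ they exceed $6$.

Suppose that $P$ has a root different from $1/2$. By symmetry it has at least two such roots, and (4.5) gives $p_1^2\ge36\cdot4^{e-2}$. So $p_1\ge3\cdot2^{e-1}$. Otherwise $P(t)=m(2t-1)^e$ and $p_1=m$. By (4.2), $2^e$ divides $m$, so either $m=2^e$ or $m\ge2^{e+1}$. $\square$

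## 5. Manifolds defined by quadrics

In this section we prove Theorem A. We first determine the lines through a general point, then bound the codimension, and finally identify the equations.

Let $X\subset\mathbb{P}^M$ satisfy the assumptions of Theorem A. The cases $e\le1$ follow from [11], so we assume $e\ge2$. Then $r\ge3$. Replacing $\mathbb{P}^M$ by the linear span of $X$, we may assume that $X$ is nondegenerate, and we put $c=M-n$. Let $I$ be the vector space of quadratic forms vanishing on $X$. Then $X$ is an irreducible component of the zero set of $I$. By Bertini's theorem, $|-K_X|$ has a smooth member, so Theorem 4.1 applies.

For a general point $x\in X$, the space $F_1$ of (2.1) is the scheme of lines through $x$. We denote it by

$$\mathcal{L}_x\subset\mathbb{P}(T_xX)=\mathbb{P}^{n-1}.$$

All these lines are free. So $\mathcal{L}_x$ is smooth of pure dimension $r-2$, that is, of pure codimension $e$. The cotangent line at $x$ is $\mathcal{O}_{\mathbb{P}^{n-1}}(1)$, and therefore

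$$\deg\mathcal{L}_x=p_1\ge2^e. \tag{5.1}$$

Choose affine coordinates $(v,y)\in\mathbb{C}^n\times\mathbb{C}^c$ centered at $x$, such that $X$ is locally a graph $y=g(v)$ with $g$ of order at least two. Let $g_2$ be the quadratic part of $g$, and let $N$ be the normal bundle of $X$. The second fundamental form is the map

$$\mathrm{II}_x:N_x^*\to\mathrm{Sym}^2T_x^*X,\qquad\lambda\mapsto\lambda\circ g_2.$$

Write $Q\in I$ as $Q_1+Q_2$, with linear part $Q_1\in N_x^*$ and quadratic part $Q_2$. The identity $Q(v,g(v))=0$ gives

$$Q_2|_{T_xX}=-\mathrm{II}_x(Q_1). \tag{5.2}$$

Let $W_x$ be the space of quadratic forms (5.2), as $Q$ ranges over $I$.

**Lemma 5.3.** *For general $x$, the space $W_x$ has dimension $e$, and the scheme $\mathcal{L}_x$ is the complete intersection which it defines. Moreover, the image of $\mathrm{II}_x$ is $W_x$.*

*Proof.* The line through $x$ with direction $v\in T_xX$ lies in the zero set of $I$ if and only if $W_x$ vanishes at $v$. Since $x$ is general, $X$ is the only component of this zero set containing $x$. So the zero set of $W_x$ is $\mathcal{L}_x$.

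As $\mathcal{L}_x$ has codimension $e$, we can choose $e$ members of $W_x$ which define a complete intersection $Z$. It has degree $2^e$ and contains $\mathcal{L}_x$. By (5.1), $Z$ has no other component and is generically reduced. Being Cohen-Macaulay, it is reduced, so $Z=\mathcal{L}_x$.

The homogeneous ideal of a complete intersection is generated by its defining equations. Thus the quadrics containing $\mathcal{L}_x$ form a space of dimension $e$, which must be $W_x$. Finally, $g_2$ vanishes on $\mathcal{L}_x$, so the image of $\mathrm{II}_x$ lies in $W_x$. It contains $W_x$ by (5.2). $\square$

The next proof uses the classical prolongation property of fundamental forms (see [8]). We include the short argument for it.

**Lemma 5.4.** *We have $c=e$.*

*Proof.* First we show that a cubic form $\Gamma$ on $T_xX$ is zero if all its partial derivatives lie in $W_x$. These derivatives span a space of dimension at most $e$, so $\Gamma$ involves at most $e$ variables after a linear change of coordinates. If $\Gamma\ne0$, then $W_x$ contains a nonzero quadric $R_1$ of rank at most $e$. Its singular locus in $\mathbb{P}^{n-1}$ is a linear space of dimension at least

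$$n-1-e\ge e-1.$$

Extend $R_1$ to a basis $R_1,\ldots,R_e$ of $W_x$. Then $R_2,\ldots,R_e$ have a common zero on this linear space. That point is a singular point of the scheme $\mathcal{L}_x$, which is impossible.

Over a dense open subset of $X$, the kernels of the maps $\mathrm{II}_s$ form a subbundle $\mathcal{K}$ of the trivial bundle with fiber $H^0(\mathbb{P}^M,\mathcal{O}(1))$. Its fiber at $s$ consists of the linear forms whose restrictions to $X$ vanish to order at least three at $s$. Let $\lambda_s$ be a local holomorphic section of $\mathcal{K}$. In local coordinates on $X$,

$$\lambda_s(v)=\Gamma_s(v-s)+O(|v-s|^4),$$

where $\Gamma_s$ is a cubic form. Differentiating in $s_i$ gives another linear form, with

$$\frac{\partial\lambda_s}{\partial s_i}(v)=-(\partial_i\Gamma_s)(v-s)+O(|v-s|^3).$$

Hence each $\partial_i\Gamma_s$ lies in the image of $\mathrm{II}_s$, which is $W_s$. By the first paragraph, $\Gamma_s=0$.

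The same formula now shows that $\mathcal{K}$ is preserved by differentiation. So $\mathcal{K}$ is a constant subspace, and its elements vanish on $X$. As $X$ is nondegenerate, $\mathcal{K}=0$. Thus $\mathrm{II}_x$ is injective, and $c=\dim W_x=e$. $\square$

**Theorem 5.5.** *The manifold $X$ is a complete intersection of $e$ quadrics in $\mathbb{P}^{n+e}$.*

*Proof.* Choose $e$ members of $I$ whose images form a basis of $W_x$, and let $Y\subset\mathbb{P}^{n+e}$ be the scheme which they define. By (5.2), their differentials at $x$ are independent. They give a map of vector bundles of rank $e$,

$$\mathcal{O}_X(-2)^{\oplus e}\to N^*, \tag{5.6}$$

which is an isomorphism at $x$. By adjunction,

$$\det N\cong\mathcal{O}_X(n+e+1-r)=\mathcal{O}_X(2e).$$

So the determinant of (5.6) is a nonzero section of $\mathcal{O}_X$, and (5.6) is an isomorphism everywhere. It follows that $Y$ is smooth of dimension $n$ along $X$. Hence $X$ is open and closed in $Y$.

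A subscheme of $\mathbb{P}^{n+e}$ defined by fewer than $n+e$ equations is connected. Therefore $X=Y$. $\square$

This completes the proof of Theorem A.

## 6. Examples

We first compare Theorem B with the known case of complete intersections. If $X$ has degrees $d_1,\ldots,d_c\ge2$ and satisfies (1.1), then $e=\sum(d_i-1)$, and Givental's formula (see Chapter 11 of [3]) gives

$$P(t)=\prod_{i=1}^c\Big(d_i\prod_{j=1}^{d_i-1}(d_it-j)\Big),\qquad p_1=\prod_{i=1}^cd_i!. \tag{6.1}$$

For $e$ quadrics we get $p_1=2^e$ and $\mu=4^e$. For one cubic and $e-2$ quadrics we get $p_1=3\cdot2^{e-1}$. So the bounds in Theorem B (ii) and (iii) are attained.

Next we list four manifolds which are cut out by quadrics and are not complete intersections. Here $S_{10}$ is the spinor variety, $V_5$ is the quintic del Pezzo threefold, and $K(G_2)$ is the adjoint variety of $G_2$.

| $X$ | $n$ | $r$ | $e$ | $b_{2e}$ | $\mathcal{L}_x$ | $p_1$ |
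|---|---|---|---|---|---|---|
| $G(2,5)$ | 6 | 5 | 2 | 2 | $\mathbb{P}^1\times\mathbb{P}^2$ | 3 |
| $S_{10}$ | 10 | 8 | 3 | 2 | $G(2,5)$ | 5 |
| $V_5$ | 3 | 2 | 2 | 1 | three points | 3 |
| $K(G_2)$ | 5 | 3 | 3 | 1 | twisted cubic | 3 |

In each case $p_1<2^e$. The first two satisfy (1.1) and have $b_{2e-2}=1$, so the degree in (1.2) cannot be lowered. The last two have the Betti numbers of projective space and satisfy $2r=n+1$. So (1.1) cannot be weakened in Theorem A, Theorem B or Proposition C.

It remains to prove Proposition C.

**Proposition 6.2.** *Let $X\subset\mathbb{P}^M$ be a Fano manifold with the Betti numbers of $\mathbb{P}^n$ whose hyperplane class satisfies* (1.1). *If $X$ is an irreducible component of the common zero set of some quadrics, then $X$ is a linear space or a quadric of odd dimension.*

*Proof.* Condition (1.2) holds, so $X$ is a complete intersection of $e$ quadrics in its span, by Theorem A. Let $\chi_k$ be the Euler characteristic of a smooth $k$-dimensional complete intersection of $e$ quadrics. The standard generating function is

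$$\sum_{k\ge0}\chi_kz^k=\frac1{(1-z)^2}\left(\frac2{1+z}\right)^e.$$

Therefore

$$\sum_{k\ge0}(-1)^k(\chi_k-k-1)z^k=\frac1{(1+z)^2}\left[\left(\frac2{1-z}\right)^e-1\right]=\frac1{1-z^2}\sum_{j=0}^{e-1}\left(\frac2{1-z}\right)^j.$$

If $e\ge2$, all coefficients on the right are positive. If $e=1$, exactly those of odd degree vanish. Since $\chi_n=n+1$, either $e=0$, or $e=1$ and $n$ is odd. $\square$
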